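# Hermite bases and nuclearity of matrix-weighted Gelfand–Shilov spaces: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boiti, Jornet, Oliaro and Schindl, extending work of Langenbruch, proved under two hypotheses on a weight matrix $\mathcal M$ that the Hermite functions are an absolute basis of $\mathcal S_{[\mathcal M]}$ and that this space is nuclear. We characterize these properties for arbitrary weight matrices, in every dimension and for every $L^p$ norm. We also characterize non-triviality and identify the coefficient space, which in general differs from the known one. The Schauder basis problem has three different answers, according as $p$ lies inside, on the boundary of, or outside $[4/3,4]$. Finally, we solve the Hermite basis problem for Gelfand–Shilov spaces with separate weights for decay and regularity.

## 1. Introduction

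### 1.1 The spaces

A *weight matrix* is a family $\mathcal M=(M^{(\lambda)}_\nu)_{\lambda>0,\,\nu\in\mathbb N_0^d}$ of positive numbers, nondecreasing in $\lambda$, with $M^{(\lambda)}_0=1$. Nothing else is assumed. Put $N^\lambda_\nu=\lambda^{|\nu|}M^{(\lambda)}_\nu$, so that
$$K^{|\nu|}N^\lambda_\nu\le N^{K\lambda}_\nu\qquad(K\ge1).\tag{1.1}$$
For $1\le p\le\infty$ and $f\in C^\infty(\mathbb R^d)$ let
$$[f]_{p,\nu}=\max_{\alpha+\beta=\nu}\|x^\alpha\partial^\beta f\|_p,\qquad \|f\|_{p,\lambda}=\sup_\nu\frac{[f]_{p,\nu}}{N^\lambda_\nu}.$$
The Banach space $X^p_\lambda=\{f:\|f\|_{p,\lambda}<\infty\}$ embeds continuously in the Schwartz space $\mathcal S$. We write $E^p$ for either the projective limit $\bigcap_\lambda X^p_\lambda$ (Beurling case) or the inductive limit $\bigcup_\lambda X^p_\lambda$ (Roumieu case). Thus $E^\infty$ is the space $\mathcal S_{(\mathcal M)}$, respectively $\mathcal S_{\{\mathcal M\}}$, of [2].

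We treat both cases together. The prefix **[Q]** means

- "for every $\mu>0$ there are $\lambda,C>0$ such that" in the Beurling case;
- "for every $\lambda>0$ there are $\mu,C>0$ such that" in the Roumieu case.

The inequality following [Q] must hold for all values of its other variables. Each such inequality below gets weaker when $\lambda$ decreases or $\mu$ increases. Hence these statements can be chained, one may assume $\lambda\le\mu$, and $\lambda,\mu$ may be replaced by fixed multiples.

Let $h_n$ be the $L^2$-normalized Hermite functions on $\mathbb R$. Put $H_\gamma=h_{\gamma_1}\otimes\dots\otimes h_{\gamma_d}$, $\xi_\gamma(f)=\int fH_\gamma$ and $Tf=(\xi_\gamma(f))_\gamma$.

### 1.2 Previously known results

The main theorem of [2] (Theorem 5.1 and Corollary 5.5 in the arXiv version) extends Langenbruch's theorem [10] from sequences to matrices. Its two hypotheses imply, respectively,
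$$\text{[Q]}\quad \alpha^{\alpha/2}N^\lambda_\beta\le CN^\mu_{\alpha+\beta},\tag{S1}$$
$$\text{[Q]}\quad N^\lambda_{\nu+e_j}\le CN^\mu_\nu.\tag{S2}$$
The second hypothesis, derivation closedness, is equivalent to (S2). The conclusion is that $E^\infty=E^2$ is nuclear, that $(H_\gamma)$ is an absolute basis, and that $T$ is an isomorphism onto the sequence space $\Lambda^0$. This space is the projective, respectively inductive, limit defined by the norms $\sup_\gamma|c_\gamma|v^0_\lambda(\gamma)$, where
$$v^0_\lambda(\gamma)=\sup_\nu\frac{\gamma^{\nu/2}}{N^\lambda_\nu}=\exp\omega_{M^{(\lambda)}}(\gamma^{1/2}/\lambda).$$

The converse results known to me need further assumptions or concern other spaces.

- Under (S2) and a supermultiplicativity condition, [2, Proposition 4.7] characterizes when $E^\infty$ contains the Hermite functions. Nuclearity of $\Lambda^0$ is characterized in [2] for $d=1$ and log-convex rows with ordered quotients.
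- For a single isotropic log-convex sequence satisfying Langenbruch's form of (S1), the Beurling space $E^2$ is nuclear if and only if (S2) holds [3].
- Debrouwere, Neyt and Vindas [5] characterize nuclearity for a different family of spaces, with separate weights for decay and regularity, under log-convexity and other structural assumptions. They relate it to independence of $p$. Item (6) of Theorem 2 is modelled on their result.
- Non-triviality for certain sequences oscillating around $k!^{1/2}$ was left open in [4, §3]. Neyt [14] has since characterized non-triviality for spaces with separate isotropic weight sequences under regularity assumptions.

### 1.3 New results

The following weight replaces $v^0_\lambda$:
$$b(\gamma,\nu)=\Big(\frac{(\gamma+\nu)!}{\gamma!}\Big)^{1/2},\qquad v_\lambda(\gamma)=\sup_\nu\frac{b(\gamma,\nu)}{N^\lambda_\nu}.$$
Define $\Lambda$ like $\Lambda^0$, with $v_\lambda$ in place of $v^0_\lambda$. Say that $\mathcal M$ *absorbs* a function $\phi\ge0$ on $\mathbb N_0^d$ if
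$$\text{[Q]}\quad\phi(\gamma)v_\mu(\gamma)\le Cv_\lambda(\gamma).$$
By chaining, if $\phi\ge1$ and one positive power of $\phi$ is absorbed, then all positive powers are. We use three conditions.

- **(G)** $\sup_\nu\sqrt{\nu!}/N^\lambda_\nu<\infty$ for every $\lambda$ (Beurling), respectively for some $\lambda$ (Roumieu).
- **(D)** $\mathcal M$ absorbs $1+|\gamma|$.
- **(L)** $\mathcal M$ absorbs $\ell(\gamma):=\log(e+|\gamma|)$.

In Theorems 1–3, $\mathcal M$ is any weight matrix and $1\le p\le\infty$.

**Theorem 1.** $E^p\ne\{0\}$ if and only if (G) holds. In that case the Hermite functions belong to $E^p$ and span a dense subspace.

**Theorem 2.** Suppose $E^p\neq\{0\}$. The following are equivalent.

1. (D) holds.
2. $E^p$ is nuclear.
3. $(H_\gamma)$ is an absolute basis of $E^p$.
4. $T(E^p)=\Lambda$.
5. $\partial_jE^p\subset E^p$ for all $j$.
6. $E^p\subset E^q$ for some $q\ne p$.

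If $p\ne2$, they are also equivalent to each of the following.

7. The Fourier transform maps $E^p$ into itself.
8. $(H_\gamma)$ is an unconditional basis of $E^p$.

When these conditions hold, $T:E^p\to\Lambda$ is a topological isomorphism and the locally convex space $E^p$ is independent of $p$.

The *cubic enumeration* orders $\mathbb N_0^d$ first by $|\gamma|_\infty=\max_j\gamma_j$ and then lexicographically.

**Theorem 3.** Suppose $E^p\ne\{0\}$. The Hermite functions are a Schauder basis of $E^p$ in some enumeration if and only if they are one in the cubic enumeration. This happens

- always, if $4/3<p<4$;
- if and only if (L) holds, if $p\in\{4/3,4\}$;
- if and only if (D) holds, if $p<4/3$ or $p>4$.

In particular, **the Hermite functions are a Schauder basis of the space $\mathcal S_{[\mathcal M]}$ of [2] if and only if that space is nonzero and nuclear, if and only if (G) and (D) hold.**

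Section 7 recovers the theorem of [2]. It also shows that neither (S1) nor (S2) is necessary, that $\Lambda$ can differ from $\Lambda^0$, and that the three cases of Theorem 3 are distinct.

The last theorem treats separate weights. Let $(a^{(\lambda)}_k)$ and $(b^{(\lambda)}_k)$ be weight matrices indexed by $k\in\mathbb N_0$, whose rows are log-convex with $k$-th roots tending to infinity. Put $A^\lambda_k=\lambda^ka^{(\lambda)}_k$ and $B^\lambda_k=\lambda^kb^{(\lambda)}_k$. Define $F^p$ like $E^p$, using the norms
$$\|f\|'_\lambda=\sup_{\alpha,\beta}\frac{\|x^\alpha\partial^\beta f\|_p}{A^\lambda_{|\alpha|}B^\lambda_{|\beta|}}.$$

**Theorem 4.** Let $1\le p\le\infty$. The Hermite functions are a Schauder basis of $F^p$ in some enumeration if and only if the matrix $M^{(\lambda)}_\nu=a^{(\lambda)}_{|\nu|}$ satisfies (G) and
$$\text{[Q]}\quad\max\{A^\lambda_{k+l},B^\lambda_{k+l}\}\le CA^\mu_kB^\mu_l.\tag{1.2}$$
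In that case $F^p=E^p$ for this matrix, and the basis is absolute.

For two single sequences, (1.2) says that they are equivalent up to geometric factors and satisfy Komatsu's moderate growth condition (M.2).

Like [10] and [2], we use creation and annihilation operators. There are two further ingredients. An $L^p$ uncertainty inequality shows that the numbers $[f]_{p,\nu}$ always satisfy an analogue of (S1), so the matrix need not. Necessity is then proved on finite-dimensional spaces on which all the norms $\|\cdot\|_{p,\lambda}$ are essentially multiples of $\|\cdot\|_p$.

## 2. Preliminaries

The letter $K\ge1$ denotes constants depending only on $d$ and the Lebesgue exponents. Constants $C,c>0$ may also depend on the matrix and its parameters. All may change from line to line. The conjugate exponent of $p$ is $p'$.

### 2.1 Hermite functions

Let $a_j^\pm=(x_j\mp\partial_j)/\sqrt2$. Then
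$$(a^+)^\nu H_\gamma=b(\gamma,\nu)H_{\gamma+\nu},\qquad (a^-)^\nu H_{\gamma+\nu}=b(\gamma,\nu)H_\gamma,\qquad \xi_{\gamma+\nu}((a^+)^\nu f)=b(\gamma,\nu)\xi_\gamma(f).\tag{2.1}$$
The unitary Fourier transform satisfies $\widehat{H_\gamma}=(-i)^{|\gamma|}H_\gamma$. Hermite series of Schwartz functions converge absolutely in $\mathcal S$. From $r^r\le e^rr!$ we get
$$\prod_j\max\{(\gamma_j+1)^{\nu_j},\nu_j!\}^{1/2}\le b(\gamma,\nu)\le\prod_j(\gamma_j+\nu_j)^{\nu_j/2}\le3^{|\nu|}\prod_j\max\{(\gamma_j+1)^{\nu_j},\nu_j!\}^{1/2}.\tag{2.2}$$

Let $\Pi_n=\operatorname{span}(h_0,\dots,h_n)$, let $S_n$ be the orthogonal projection onto $\Pi_n$, and write $\langle n\rangle=n+2$. We use the following classical one-dimensional results.

**(H1)** [1, 13; 17, §1.5] With $\rho^2=2n+1$, we have $|h_n(x)|\le C(|x^2-\rho^2|+\rho^{2/3})^{-1/4}$ for $x^2\le2\rho^2$, and $|h_n(x)|\le Ce^{-cx^2}$ for $x^2>2\rho^2$.

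**(H2)** [8; 17, §1.5]
$$\|h_n\|_p\asymp\begin{cases}\langle n\rangle^{1/(2p)-1/4},&1\le p<4,\\ \langle n\rangle^{-1/8}(\log\langle n\rangle)^{1/4},&p=4,\\ \langle n\rangle^{-1/(6p)-1/12},&4<p\le\infty.\end{cases}$$
The exact positive power of the logarithm does not affect our theorems.

**(H3)** [1] The $S_n$ are uniformly bounded on $L^p(\mathbb R)$ for $4/3<p<4$.

**(H4)** [16] The Fejér means $\sigma_n=(S_0+\dots+S_n)/(n+1)$ are uniformly bounded on $L^p(\mathbb R)$ for $1\le p\le\infty$.

**(H5)** [7, 11] For $1\le p\le\infty$ there is $B_0\ge1$ such that
$$\|xu\|_p+\|u'\|_p\le B_0\sqrt{n+1}\,\|u\|_p\qquad(u\in\Pi_n).$$
This combines the restricted range and Markov–Bernstein inequalities for the weight $e^{-x^2/2}$.

Choose $B_0$ to work for the finitely many exponents under consideration, and put $R_n=6B_0\sqrt{n+1}$. For $u\in\Pi_{2n}$, (H5) gives $\|u\|_{L^p(|x|\ge R_n/2)}\le\frac12\|u\|_p$. Hence
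$$\|u\|_p\le2\|u\|_{L^p(|x|\le R_n/2)}\qquad(u\in\Pi_{2n}).\tag{2.3}$$

### 2.2 Functional analysis

**Lemma 5.**

(a) $E^p$ is complete. A sequence that is bounded in $E^p$ and converges in $\mathcal S$ converges in $E^p$.

(b) Let $(T_i)$ be continuous linear operators on $\mathcal S$ such that $\{T_if\}_i$ is a bounded subset of $E^q$ for each $f\in E^p$. Then
$$\text{[Q]}\quad\|T_if\|_{q,\mu}\le C\|f\|_{p,\lambda}\qquad(f\in E^p,\text{ all }i).$$

The same statements hold for the spaces $F^p$.

*Proof.* A sequence bounded in $X^p_\lambda$ and convergent in $\mathcal S$ has its limit in $X^p_\lambda$. It converges in $X^p_{2\lambda}$, because the term of order $\nu$ in the norm gains a factor $2^{-|\nu|}$. Since $\mathcal S$ is a Montel space, the inclusion $X^p_\lambda\to X^p_{2\lambda}$ is compact. So $E^p$ is an (FS)-space or a (DFS)-space. In particular it is complete, and in the Roumieu case every bounded set is bounded in some $X^p_\lambda$ [12, §25]. This proves (a).

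The sets $\{f:\sup_i\|T_if\|_{q,\mu}\le k\}$, $k\in\mathbb N$, are absolutely convex and closed in $\mathcal S$. In the Beurling case, for fixed $\mu$, they cover the Fréchet space $E^p$. In the Roumieu case, with $\mu=k$, they cover each Banach space $X^p_\lambda$. Baire's theorem gives (b). The proof for $F^p$ is identical. ∎

Since $E^p$ embeds in $L^2$, any Hermite expansion of $f$ converging in $E^p$ has coefficients $\xi_\gamma(f)$. The basis is called *absolute* if $f\mapsto\sum_\gamma|\xi_\gamma(f)|\,\mathsf s(H_\gamma)$ is a continuous seminorm for every continuous seminorm $\mathsf s$.

We also use two standard facts.

- $E^p$ is nuclear if and only if, with the quantifiers [Q], the inclusion $(E^p\cap X^p_\lambda,\|\cdot\|_{p,\lambda})\to X^p_\mu$ is absolutely summing [15, §§4.1, 4.3]. In the Roumieu case this uses that a (DF)-space is nuclear exactly when its strong dual is.
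- The identity of an $m$-dimensional normed space has $2$-summing norm $\sqrt m$ [6, Theorem 4.17].

## 3. An uncertainty inequality

**Lemma 6.** For $f\in\mathcal S$ and all multi-indices $\nu,\kappa$,
$$\sqrt{\kappa!}\,[f]_{p,\nu}\le K^{|\kappa|}[f]_{p,\nu+\kappa}.$$

*Proof.* It suffices to prove, for $g\in\mathcal S(\mathbb R)$ and integers $a\ge0$, $r\ge1$, that
$$r^{r/2}\|x^ag\|_p\le K^r\big(\|x^{a+r}g\|_p+\|x^ag^{(r)}\|_p\big).\tag{3.1}$$
Indeed, apply (3.1) in the variable $x_j$ and take the $L^p$ norm in the other variables. This gives the lemma for $\kappa=re_j$. The general case follows one coordinate at a time.

A polynomial $P$ of degree less than $r$ satisfies
$$\|P\|_{L^p(0,R)}\le24^r\|P\|_{L^p(R,2R)}\qquad(R>0).\tag{3.2}$$
To see this, scale to $R=1$ and expand $P$ in the Legendre polynomials $L_j$ of $[1,2]$. They satisfy $\int_1^2L_j^2=(2j+1)^{-1}$, $|L_j|\le1$ on $[1,2]$ and $|L_j|\le6^j$ on $[0,1]$. Hence
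$$\|P\|_{L^\infty(0,1)}\le\sum_{j<r}(2j+1)6^j\,\|P\|_{L^1(1,2)},$$
which implies (3.2).

Now take $R=\sqrt r$, and let $P$ be the Taylor polynomial of $g$ of order $r-1$ at $2R$. For $0\le x\le2R$,
$$x^a|g(x)-P(x)|\le\int_x^{2R}\frac{(y-x)^{r-1}}{(r-1)!}\,y^a|g^{(r)}(y)|\,dy.$$
Young's inequality gives
$$\varepsilon:=\|x^a(g-P)\|_{L^p(0,2R)}\le\frac{(2R)^r}{r!}\|x^ag^{(r)}\|_p\le(2e)^rR^{-r}\|x^ag^{(r)}\|_p.$$
Since $x^a\le R^a$ on $(0,R)$ and $x^a\ge R^a$ on $(R,2R)$, (3.2) also holds with $x^aP$ in place of $P$. Therefore
$$\|x^ag\|_{L^p(0,\infty)}\le(1+24^r)\big(\varepsilon+\|x^ag\|_{L^p(R,\infty)}\big)\le(1+24^r)\big(\varepsilon+R^{-r}\|x^{a+r}g\|_p\big).$$
The negative half-line is treated in the same way, and (3.1) follows. ∎

A *word of type $\nu$* is a product, in any order, of operators $a_j^\pm$ with exactly $\nu_j$ factors of index $j$.

**Lemma 7.** For $f\in\mathcal S$, with $W$ ranging over the words of type $\nu$,
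$$2^{-|\nu|/2}[f]_{p,\nu}\le\max_W\|Wf\|_p\le K^{|\nu|}[f]_{p,\nu}.$$

*Proof.* If $\alpha+\beta=\nu$, then $x^\alpha\partial^\beta$ is a sum of $2^{|\nu|}$ words with coefficients $\pm2^{-|\nu|/2}$. This gives the first inequality.

Conversely, a word is a sum of $2^{|\nu|}$ products of the operators $x_j,\partial_j$, with coefficients $\pm2^{-|\nu|/2}$. Consider a product with $\alpha_j$ factors $x_j$ and $\beta_j$ factors $\partial_j$. By the product rule it equals
$$\sum_{\kappa\le\alpha,\ \kappa\le\beta}c_\kappa x^{\alpha-\kappa}\partial^{\beta-\kappa},\qquad0\le c_\kappa\le\binom\alpha\kappa\binom\beta\kappa\kappa!.$$
Here $c_\kappa$ counts the ways in which, for each $j$, $\kappa_j$ of the derivatives $\partial_j$ can fall on distinct factors $x_j$ to their right. Since $\kappa!\le\sqrt{(2\kappa)!}$, Lemma 6 gives $\kappa![f]_{p,\nu-2\kappa}\le K^{|\nu|}[f]_{p,\nu}$. Finally, $\sum_\kappa\binom\alpha\kappa\binom\beta\kappa\le2^{|\nu|}$. ∎

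## 4. Norm estimates and the proof of Theorem 1

For $\gamma\in\mathbb N_0^d$ let $R=(R_{\gamma_1},\dots,R_{\gamma_d})$ and
$$U_\gamma=\operatorname{span}\{H_\delta:\delta\le2\gamma\},\qquad \tau^\pm_\gamma f(x)=e^{\pm iR\cdot x}f(x-R),\qquad V^\pm_\gamma=\tau^\pm_\gamma U_\gamma.$$
The maps $\tau^\pm_\gamma$ preserve all Lebesgue norms.

**Lemma 8.** For all $\gamma$ and $\lambda$:

(a) $\|f\|_{p,\lambda}\le v_{\lambda/K}(\gamma)\|f\|_p$ for $f\in U_\gamma\cup V^\pm_\gamma$;

(b) $\|f\|_{p,\lambda}\ge v_{K\lambda}(\gamma)\|f\|_p$ for $f\in\mathbb CH_\gamma\cup V^\pm_\gamma$;

(c) $v_{K\lambda}(\gamma)|\xi_\gamma(f)|\le\|H_\gamma\|_{p'}\|f\|_{p,\lambda}$ for $f\in\mathcal S$.

*Proof.* In each part we prove an estimate for fixed $\nu$. The assertion follows on dividing by $N_\nu^\lambda$, using (1.1), and taking the supremum.

(a) Both $x$ and $\partial$ map $\Pi_m$ into $\Pi_{m+1}$. Iterating (H5) in each variable and using (2.2), we get for $f\in U_\gamma$
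$$[f]_{p,\nu}\le B_0^{|\nu|}\prod_j(2\gamma_j+\nu_j)^{\nu_j/2}\|f\|_p\le K^{|\nu|}b(\gamma,\nu)\|f\|_p.$$
Conjugation by $\tau^\pm_\gamma$ replaces $x_j,\partial_j$ by $x_j+R_{\gamma_j}$ and $\partial_j\pm iR_{\gamma_j}$. So the same estimate holds on $V^\pm_\gamma$, with $7B_0$ in place of $B_0$.

(b) We show that $[f]_{p,\nu}\ge K^{-|\nu|}b(\gamma,\nu)\|f\|_p$. By (H2),
$$K^{-|\nu|}\|H_\gamma\|_p\le\|H_{\gamma+\nu}\|_p\le K^{|\nu|}\|H_\gamma\|_p.\tag{4.1}$$
For $f=H_\gamma$, the claim follows from (2.1), (4.1) and Lemma 7.

For $u\in\Pi_{2n}$ and $r\ge1$, (2.3) gives
$$\|(x+R_n)^ru\|_p\ge\tfrac12(R_n/2)^r\|u\|_p\ge(n+1)^{r/2}\|u\|_p.$$
Applying this in each variable, we obtain $\|x^\alpha f\|_p\ge\prod_j(\gamma_j+1)^{\alpha_j/2}\|f\|_p$ for $f\in V^\pm_\gamma$. Write $\nu=\alpha+\kappa$, where $\alpha_j=\nu_j$ if $(\gamma_j+1)^{\nu_j}\ge\nu_j!$ and $\alpha_j=0$ otherwise. Lemma 6 and (2.2) yield
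$$[f]_{p,\nu}\ge K^{-|\nu|}\sqrt{\kappa!}\,\|x^\alpha f\|_p\ge(3K)^{-|\nu|}b(\gamma,\nu)\|f\|_p.$$

(c) By (2.1), Hölder's inequality, Lemma 7 and (4.1),
$$b(\gamma,\nu)|\xi_\gamma(f)|\le\|H_{\gamma+\nu}\|_{p'}\|(a^+)^\nu f\|_p\le K^{|\nu|}\|H_\gamma\|_{p'}[f]_{p,\nu}.\qquad∎$$

**Proof of Theorem 1.** Condition (G) says that $v_\lambda(0)<\infty$ for all, respectively some, $\lambda$. If $0\ne f\in X^p_\lambda$, Lemma 6 gives $\sqrt{\nu!}\,\|f\|_p\le N^{K\lambda}_\nu\|f\|_{p,\lambda}$. So (G) is necessary.

Assume (G). Since $b(\gamma,\nu)\le2^{|\gamma+\nu|/2}\sqrt{\nu!}$, we have $v_{2\lambda}(\gamma)\le2^{|\gamma|/2}v_\lambda(0)$. By Lemma 8(a), $U_\gamma$ and $V^\pm_\gamma$ are contained in $E^p$.

*From now on, when (G) holds in the Roumieu case, parameters are taken large enough that all weights $v_\lambda$ that occur are finite.* This does not affect [Q].

Parts (a) and (c) of Lemma 8 give
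$$\|\xi_\gamma(f)H_\gamma\|_{q,\mu}\le\|H_\gamma\|_{p'}\|H_\gamma\|_q\,\frac{v_{\mu/K}(\gamma)}{v_{K\lambda}(\gamma)}\,\|f\|_{p,\lambda}.\tag{4.2}$$
The product $\|H_\gamma\|_{p'}\|H_\gamma\|_q$ grows at most polynomially in $\gamma$. Taking $q=p$ and $\mu=K^2\lambda$, we see that
$$P_rf=\sum_\gamma r^{|\gamma|}\xi_\gamma(f)H_\gamma$$
converges in $E^p$ for $f\in E^p$ and $0<r<1$.

By Mehler's formula, $P_r$ has the positive symmetric kernel
$$(\pi(1-r^2))^{-d/2}\exp\Big(-\frac{(1+r^2)(|x|^2+|y|^2)-4r\,x\cdot y}{2(1-r^2)}\Big).$$
Its integral in $y$ is at most $2^{d/2}$, so $\|P_r\|_{L^p\to L^p}\le2^{d/2}$.

A word $W$ of type $\nu$ satisfies $WP_r=r^{-s}P_rW$ for an integer $s$ with $|s|\le|\nu|$. By Lemma 7, $\|P_rf\|_{p,K\lambda}\le2^{d/2}\|f\|_{p,\lambda}$ for $1/2\le r<1$. Since $P_rf\to f$ in $\mathcal S$ as $r\to1$, Lemma 5(a) gives convergence in $E^p$. This proves density. ∎

The next lemma converts operator bounds into conditions on the matrix.

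**Lemma 9.** Assume (G), and let $(T_\gamma)_{\gamma\in\mathbb N_0^d}$ satisfy the hypothesis of Lemma 5(b). Suppose that
$$0\ne f_\gamma\in U_\gamma\cup V^+_\gamma\cup V^-_\gamma,\qquad T_\gamma f_\gamma\in\mathbb CH_\gamma\cup V^+_\gamma\cup V^-_\gamma.$$
Then $\mathcal M$ absorbs $\phi(\gamma)=\|T_\gamma f_\gamma\|_q/\|f_\gamma\|_p$.

*Proof.* By Lemmas 5(b) and 8,
$$\text{[Q]}\quad v_{K\mu}(\gamma)\|T_\gamma f_\gamma\|_q\le\|T_\gamma f_\gamma\|_{q,\mu}\le C\|f_\gamma\|_{p,\lambda}\le Cv_{\lambda/K}(\gamma)\|f_\gamma\|_p.\qquad∎$$

## 5. Proof of Theorem 2

We need test functions that distinguish the Lebesgue norms.

**Lemma 10.** The even function $u_n(x)=e^{-x^2/2}\sum_{k=0}^n(x^2/2)^k/k!$ and its Fourier transform belong to $\Pi_{2n}$. For $1\le p\le\infty$,
$$\|u_n\|_p\asymp\langle n\rangle^{1/(2p)},\qquad \frac{c\,\langle n\rangle^{1/(2p')}}{\log\langle n\rangle}\le\|\widehat u_n\|_p\le C\langle n\rangle^{1/(2p')}\log\langle n\rangle.$$

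*Proof.* Membership in $\Pi_{2n}$ is clear. The number $u_n(x)$ is the probability that a Poisson variable of mean $x^2/2$ is at most $n$. Thus $0<u_n\le1$, and Markov's inequality gives $u_n(x)\ge1/2$ for $x^2\le n+1$. Together with (2.3), this proves the first estimate.

The function $u_n$ decreases on $[0,\infty)$, so it has total variation $2$. Hence $|\widehat u_n(y)|\le C\min\{\langle n\rangle^{1/2},|y|^{-1}\}$. Now (2.3) gives $\|\widehat u_n\|_1\le C\log\langle n\rangle$. Hölder's inequality between $L^1$ and $L^\infty$ gives the upper bound for $\|\widehat u_n\|_p$. The lower bound follows from
$$c\langle n\rangle^{1/2}\le\|\widehat u_n\|_2^2\le\|\widehat u_n\|_p\|\widehat u_n\|_{p'}.\qquad∎$$

Write $u_\gamma=u_{\gamma_1}\otimes\dots\otimes u_{\gamma_d}$. Both $u_\gamma$ and $\widehat u_\gamma$ lie in $U_\gamma$. By Theorem 1, (G) holds throughout the following proof.

**(1) implies all the other statements.** By (D), every power of $1+|\gamma|$ is absorbed. So (4.2) gives, for any $q$,
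$$\text{[Q]}\quad\|\xi_\gamma(f)H_\gamma\|_{q,\mu}\le C(1+|\gamma|)^{-d-1}\|f\|_{p,\lambda}.\tag{5.1}$$
Thus the Hermite series represents the inclusion $X^p_\lambda\to X^q_\mu$ as an absolutely convergent sum of rank-one operators. This proves (2), (3) and (8), as well as the topological equality $E^p=E^q$, and hence (6).

Lemma 8(c) and (D) show that $T:E^p\to\Lambda$ is continuous. Lemma 8(a) and (D) give
$$\text{[Q]}\quad\sum_\gamma|c_\gamma|\,\|H_\gamma\|_{p,\mu}\le C\sup_\gamma|c_\gamma|v_\lambda(\gamma).$$
So $T$ has the continuous inverse $c\mapsto\sum c_\gamma H_\gamma$. This proves (4). It also proves (7), since $\Lambda$ is invariant under multiplication by $(-i)^{|\gamma|}$.

For (5), note that $[\partial_jH_\gamma]_{p,\nu}\le[H_\gamma]_{p,\nu+e_j}$ and $b(\gamma,\nu+e_j)\le2^{|\nu|}(1+|\gamma|)^{1/2}b(\gamma,\nu)$. The proof of Lemma 8(a) then gives
$$\|\partial_jH_\gamma\|_{p,\mu}\le C(1+|\gamma|)^{1/2}v_{\mu/K}(\gamma)\|H_\gamma\|_p.$$
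Hence (5.1), with $q=p$, also holds for $\xi_\gamma(f)\partial_jH_\gamma$. Summing over $\gamma$ proves (5).

**(2) ⇒ (1).** Choose $\lambda,\mu$ according to [Q] so that the inclusion in §2.2 is absolutely summing, hence $2$-summing. The identity of $(V^+_\gamma,\|\cdot\|_p)$ factors as
$$(V^+_\gamma,\|\cdot\|_p)\to(V^+_\gamma,\|\cdot\|_{p,\lambda})\to(V^+_\gamma,\|\cdot\|_{p,\mu})\to(V^+_\gamma,\|\cdot\|_p).$$
The middle map has $2$-summing norm bounded independently of $\gamma$. Lemma 8 bounds the other two maps, so
$$(\dim V^+_\gamma)^{1/2}\le C\,v_{\lambda/K}(\gamma)/v_{K\mu}(\gamma).$$
Since $\dim V^+_\gamma=\prod_j(2\gamma_j+1)\ge1+|\gamma|$, (D) follows.

**(5) ⇒ (1).** Let $f_\gamma=\tau^+_\gamma H_0$. For $\gamma\ne0$ choose $j$ with $\gamma_j=|\gamma|_\infty$ and put $T_\gamma=\partial_j$. Put $T_0=\mathrm{id}$. For $\gamma\neq0$,
$$T_\gamma f_\gamma=\tau^+_\gamma\big((iR_{\gamma_j}-x_j)H_0\big)\in V^+_\gamma,\qquad\|T_\gamma f_\gamma\|_p\ge R_{\gamma_j}\|f_\gamma\|_p.$$
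Lemma 9 gives (D).

**(6) ⇒ (1).** Take $T_\gamma=\mathrm{id}$. Put $f_\gamma=\tau^+_\gamma u_\gamma$ if $q<p$, and $f_\gamma=\tau^+_\gamma\widehat u_\gamma$ if $q>p$. By Lemma 10, $\|f_\gamma\|_q/\|f_\gamma\|_p\ge c(1+|\gamma|)^\varepsilon$ for some $\varepsilon>0$. Lemma 9 gives (D).

**(7) ⇒ (1), for $p\ne2$.** The Fourier transform of $\tau^+_\gamma g$ is a unimodular multiple of $\tau^-_\gamma\widehat g$. So it maps $V^+_\gamma$ onto $V^-_\gamma$. Put $f_\gamma=\tau^+_\gamma u_\gamma$ if $p>2$, and $f_\gamma=\tau^+_\gamma\widehat u_\gamma$ if $p<2$. By Lemma 10, $\|\widehat f_\gamma\|_p/\|f_\gamma\|_p\ge c(1+|\gamma|)^\varepsilon$ for some $\varepsilon>0$. Lemma 9 gives (D).

**(8) ⇒ (7).** In a complete locally convex space, every subseries of an unconditionally convergent series converges. Therefore
$$\widehat f=\sum_{k=0}^3(-i)^k\sum_{|\gamma|\equiv k\ (\mathrm{mod}\ 4)}\xi_\gamma(f)H_\gamma\in E^p.$$

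**(3) ⇒ (1).** If $p\ne2$, use (3) ⇒ (8). Let $p=2$, and let $\mathsf s$ be a continuous seminorm on $E^\infty$. The norms $\|H_\gamma\|_\infty$ are bounded. So (4.2), with $q=\infty$ and $\mu=K^2\lambda$, shows that
$$\mathsf s'(f)=\sup_\gamma\mathsf s(\xi_\gamma(f)H_\gamma)$$
is a continuous seminorm on $E^2$. Since $\mathsf s'(H_\gamma)=\mathsf s(H_\gamma)$, (3) gives $\sum_\gamma|\xi_\gamma(f)|\,\mathsf s(H_\gamma)<\infty$ for $f\in E^2$. By completeness, $E^2\subset E^\infty$. This is (6).

**(4) ⇒ (1).** Condition (4) implies (7), which settles $p\ne2$. For $p=2$, note that $T(E^1)\subset\Lambda$ by Lemma 8(c), since the norms $\|H_\gamma\|_\infty$ are bounded. Hence $E^1\subset E^2$. This is (6) for the exponent $1$, and (D) follows. ∎

## 6. Proof of Theorem 3

### 6.1 Necessity

We transfer to $E^p$ the classical obstruction to mean convergence, the growth of $\|h_n\|_p\|h_n\|_{p'}$ (cf. [1]).

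Suppose the Hermite functions are a basis in some enumeration. The terms of a convergent series are bounded, so the operators $T_\gamma f=\xi_\gamma(f)H_\gamma$ satisfy the hypothesis of Lemma 5(b).

Choose $g_n$ with $\|g_n\|_p\le1$ and $\int g_nh_n\ge\frac12\|h_n\|_{p'}$. Put $f_\gamma=\bigotimes_j\sigma_{2\gamma_j}g_{\gamma_j}\in U_\gamma$. Then $\|f_\gamma\|_p\le C$ by (H4), and $\xi_\gamma(f_\gamma)\ge4^{-d}\|H_\gamma\|_{p'}$. By Lemma 9, $\mathcal M$ absorbs $\|H_\gamma\|_p\|H_\gamma\|_{p'}$.

Let $s=\max(p,p')$. By (H2), this product is at least $c(1+|\gamma|)^{1/6-2/(3s)}$ if $s>4$, and at least $c\,\ell(\gamma)^{1/4}$ if $s=4$. This gives (D), respectively (L).

### 6.2 An endpoint bound

The following estimate uses the Christoffel–Darboux method of [1, 13]. We include a proof for completeness.

**Lemma 11.** For $p\in\{4/3,4\}$, $\|S_n\|_{L^p\to L^p}\le C\log\langle n\rangle$.

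*Proof.* By duality we may take $p=4$. Put
$$\rho=\sqrt{2n+1},\qquad I=[-2\rho,2\rho],\qquad \delta(x)=\big||x|-\rho\big|+\rho^{-1/3}.$$
The kernel of $S_n$ is $\mathcal K(x,y)=\sum_{k\le n}h_k(x)h_k(y)$. By (H1) and (H2), its part outside $I\times I$ has operator norm at most $C\langle n\rangle^2e^{-cn}$. Since $|\mathcal K|\le C\langle n\rangle$, its part with $|x-y|\le1/\langle n\rangle$ also has bounded operator norm.

The Christoffel–Darboux formula and the identity $\sqrt{2(n+1)}\,h_{n+1}=xh_n-h_n'$ give
$$2\mathcal K(x,y)=h_n(x)h_n(y)+\frac{h_n(x)h_n'(y)-h_n'(x)h_n(y)}{x-y}.\tag{6.1}$$
The absolute value of the first term has operator norm $\|h_n\|_4\|h_n\|_{4/3}\le C\log\langle n\rangle$.

On $[-3\rho,3\rho]$, (H1) gives $|h_n|\le C(\rho\delta)^{-1/4}$. The equation $h_n''=(x^2-\rho^2)h_n$ then gives $|h_n''|\le C(\rho\delta)^{3/4}$ there. For $x\in I$ put $t=\frac12(\rho\delta(x))^{-1/2}$. Then $t\le\min\{\rho,\delta(x)/2\}$, so $\delta\asymp\delta(x)$ on $[x,x+t]$. Taylor's formula yields
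$$|h_n'(x)|\le\frac2t\sup_{[x,x+t]}|h_n|+t\sup_{[x,x+t]}|h_n''|\le C(\rho\delta(x))^{1/4}.$$
Since $|\delta(x)-\delta(y)|\le|x-y|$, the second term of (6.1) is bounded on $I\times I$ by
$$C\,\frac{(\delta(x)/\delta(y))^{1/4}+(\delta(y)/\delta(x))^{1/4}}{|x-y|}\le\frac C{|x-y|}+C\,\frac{\delta(x)^{-1/4}+\delta(y)^{-1/4}}{|x-y|^{3/4}}.$$

Only the range $1/\langle n\rangle\le|x-y|\le4\rho$ remains. On it the first summand contributes $C\log\langle n\rangle$, by Young's inequality. For the second, put $w=\delta^{-1/4}1_I$ and $k(z)=|z|^{-3/4}1_{\{1/\langle n\rangle\le|z|\le4\rho\}}$. Then
$$\|w\|_4\le C(\log\langle n\rangle)^{1/4},\qquad\|k\|_{4/3}\le C(\log\langle n\rangle)^{3/4}.$$
By the Hölder and Young inequalities, both $\|w\,(k*f)\|_4$ and $\|k*(wf)\|_4$ are at most $\|w\|_4\|k\|_{4/3}\|f\|_4$. ∎

### 6.3 Sufficiency

If (D) holds, Theorem 2 applies. It remains to treat $4/3\le p\le4$.

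A *box* is a product $\Omega$ of $d$ finite intervals of integers. Put
$$S_\Omega f=\sum_{\gamma\in\Omega\cap\mathbb N_0^d}\xi_\gamma(f)H_\gamma.$$
The initial segment of the cubic enumeration ending at $\eta$, where $|\eta|_\infty=n$, has indicator
$$1_{[0,n-1]^d}+\big(1_{[0,n]^d}-1_{[0,n-1]^d}\big)1_{\{\gamma\le_{\rm lex}\eta\}}.$$
This is a signed sum of at most $2d+3$ indicators of boxes. By Lemma 5(a), it therefore suffices to prove
$$\text{[Q]}\quad\|S_\Omega f\|_{p,\mu}\le C\|f\|_{p,\lambda}\quad\text{for all boxes }\Omega.\tag{6.2}$$

**The case $4/3<p<4$.** By (H3) and Fubini's theorem, the $S_\Omega$ are uniformly bounded on $L^p$. A word $W$ shifts Hermite indices by a fixed vector $s\in\mathbb Z^d$, so $WS_\Omega=S_{\Omega+s}W$. Lemma 7 gives $[S_\Omega f]_{p,\nu}\le CK^{|\nu|}[f]_{p,\nu}$. This proves (6.2).

**The case $p\in\{4/3,4\}$, assuming (L).** First let $\Omega$ be a box contained in $D_\gamma=\{\eta:\gamma\le\eta\le2\gamma\}$. Fix $\nu$. By (2.1), $S_\Omega f=(a^-)^\nu g$, where
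$$g=\sum_{\eta\in\Omega}b(\eta,\nu)^{-2}\,\xi_{\eta+\nu}((a^+)^\nu f)\,H_{\eta+\nu}.$$
The function $\eta\mapsto b(\eta,\nu)^{-2}$ is a product of positive nonincreasing functions of the individual coordinates. By summation by parts, its restriction to $\Omega$ equals $\sum_ic_i1_{\Omega_i}$, with boxes $\Omega_i\subset\Omega$, $c_i\ge0$ and $\sum_ic_i\le b(\gamma,\nu)^{-2}$. Thus
$$g=\sum_ic_iS_{\Omega_i+\nu}(a^+)^\nu f.$$
Lemma 11, applied in each variable, and Lemma 7 give
$$\|g\|_p\le C\,b(\gamma,\nu)^{-2}\log^d(e+2|\gamma|+|\nu|)\,\|(a^+)^\nu f\|_p\le CK^{|\nu|}\ell(\gamma)^d\,b(\gamma,\nu)^{-2}[f]_{p,\nu}.$$
All Hermite indices of $g$ are at most $2\gamma+\nu$. So (H5) and (2.2) give $\|(a^-)^\nu g\|_p\le K^{|\nu|}b(\gamma,\nu)\|g\|_p$. Consequently
$$b(\gamma,\nu)\|S_\Omega f\|_p\le CK^{|\nu|}\ell(\gamma)^d[f]_{p,\nu}\quad\text{for every }\nu.$$
Hence $v_{K\lambda}(\gamma)\|S_\Omega f\|_p\le C\ell(\gamma)^d\|f\|_{p,\lambda}$.

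Now $S_\Omega f\in U_\gamma$, and $\mathcal M$ absorbs $\ell^{2d+1}$. By Lemma 8(a),
$$\text{[Q]}\quad\|S_\Omega f\|_{p,\mu}\le C\ell(\gamma)^d\,\frac{v_{\mu/K}(\gamma)}{v_{K\lambda}(\gamma)}\,\|f\|_{p,\lambda}\le C\ell(\gamma)^{-d-1}\|f\|_{p,\lambda}.\tag{6.3}$$

For $k\in\mathbb N_0^d$ put $\gamma(k)=(2^{k_j}-1)_j$. The boxes $D_{\gamma(k)}$ partition $\mathbb N_0^d$, and $\ell(\gamma(k))\asymp1+|k|$. For an arbitrary box $\Omega$, apply (6.3) to each $\Omega\cap D_{\gamma(k)}$. Since $\sum_k(1+|k|)^{-d-1}<\infty$, summing over $k$ proves (6.2). ∎

## 7. Explicit criteria and examples

The next proposition shows that Theorems 1 and 2 contain the main theorem of [2].

**Proposition 12.** (S1) implies (G) and $\Lambda=\Lambda^0$. (S2) implies (D).

*Proof.* Taking $\beta=0$ in (S1) gives (G). Clearly $v^0_\lambda\le v_\lambda$. Given $\gamma$ and $\nu$, write $\nu=\alpha+\beta$, with $\beta_j=\nu_j$ if $\nu_j\le\gamma_j$ and $\beta_j=0$ otherwise. By (2.2), $b(\gamma,\nu)\le2^{|\nu|}\alpha^{\alpha/2}\gamma^{\beta/2}$. So (S1) gives [Q] $v_{2\mu}\le Cv^0_\lambda$, and $\Lambda=\Lambda^0$.

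Since $\sqrt{\gamma_j+1}\,b(\gamma,\nu)\le b(\gamma,\nu+e_j)$, (S2) gives [Q] $\sqrt{\gamma_j+1}\,v_\mu(\gamma)\le Cv_\lambda(\gamma)$ for all $j$. This implies (D). ∎

**Proposition 13.** Let $M^{(\lambda)}_\nu=m^{(\lambda)}_{|\nu|}$ satisfy (G). Let $\underline m^{(\lambda)}$ be the largest log-convex minorant of $m^{(\lambda)}$ (for large $\lambda$, in the Roumieu case).

(a) $\Lambda=\Lambda^0$, and (D) holds if and only if the matrix $(\underline m^{(\lambda)})$ satisfies (S2).

(b) Suppose $m^{(\lambda)}=m$ is a single sequence. Then (D) holds if and only if $\log\underline m_k=O(k^2)$, and (L) holds if and only if $\log\log\underline m_k=O(k)$.

*Proof.* Put $w_\lambda(t)=\sup_kt^k/(\lambda^km^{(\lambda)}_k)$. This function is nondecreasing, and $w_{2\lambda}(2t)\le w_\lambda(t)$. With $t=(1+|\gamma|_\infty)^{1/2}$, (2.2) gives
$$w_\lambda(t)\le v_\lambda(\gamma)\le v_{\lambda/3}(0)\,w_{\lambda/3}(t).\tag{7.1}$$
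For the upper bound we used $b(\gamma,\nu)\le(|\gamma|_\infty+k)^{k/2}\le3^k\max\{t^k,\sqrt{k!}\}$, where $k=|\nu|$. Since $v^0_\lambda(\gamma)=w_\lambda(|\gamma|_\infty^{1/2})$, it follows that $\Lambda=\Lambda^0$.

Consecutive values of $t$ in (7.1) have ratio at most $\sqrt2$. Hence (D) is equivalent to
$$\text{[Q]}\quad t\,w_\mu(t)\le Cw_\lambda(t)\qquad(t>0).$$
Likewise (L) is equivalent to this statement with the factor $t$ replaced by $\log(e+t)$. The function $w_\lambda$ is unchanged when $m^{(\lambda)}$ is replaced by $\underline m^{(\lambda)}$, and by [9, Proposition 3.2],
$$\lambda^k\underline m^{(\lambda)}_k=\sup_{t>0}t^k/w_\lambda(t).\tag{7.2}$$
So (D) is equivalent to [Q] $\lambda^{k+1}\underline m^{(\lambda)}_{k+1}\le C\mu^k\underline m^{(\mu)}_k$. This proves (a).

For (b), let $q_k=\underline m_k/\underline m_{k-1}$ and $n(t)=\#\{k\ge1:q_k\le t\}$. Then $w_\lambda(t)=w_1(t/\lambda)$ and $\log w_1(t)=\int_0^tn(s)\,ds/s$. Thus
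$$A^{n(t)}\le w_1(At)/w_1(t)\le A^{n(At)}\qquad(A>1).$$
It follows that (D) is equivalent to $\log t=O(n(t))$, that is, to $\log q_k=O(k)$. Likewise (L) is equivalent to $\log\log q_k=O(k)$. For large $k$ we have $\underline m_k\le q_k^k\le\underline m_{2k}$, which gives the stated forms. ∎

**Example 14 (the three cases of Theorem 3 are distinct).** The following log-convex sequences satisfy (G) in both the Beurling and Roumieu cases.

| $m_k$ | $(H_\gamma)$ is a Schauder basis of $E^p$ exactly for | $E^p$ nuclear |
|---|---|---|
| $e^{k^2}$ | $1\le p\le\infty$ | yes |
| $e^{k^3}$ | $4/3\le p\le4$ | no |
| $\exp(e^{k^2}-1)$ | $4/3<p<4$ | no |

**Example 15 (neither hypothesis of [2] is necessary).** Let $m_k=k!$ for even $k$ and $m_k=e^{k^3}$ for odd $k$. Both (S1) and (S2) fail. But $k!\le\underline m_k\le(k+1)!$, so (G) and (D) hold.

**Example 16 (the new coefficient space is needed).** Let $d=2$ and $M_\nu=(\max\{\nu_1,\nu_2\}!)^2$. Conditions (G) and (S2) hold in both cases, so $T(E^\infty)=\Lambda$. Taking $\nu=(k,k)$ gives
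$$v_\lambda(n,0)\ge\sup_k\frac{n^{k/2}}{\lambda^{2k}k!^{3/2}}\ge c\exp(c_\lambda n^{1/3}).$$
On the other hand,
$$v^0_\lambda(n,0)=\sup_k\frac{n^{k/2}}{\lambda^kk!^2}\le\exp(2\lambda^{-1/2}n^{1/4}).$$
The sequence equal to $\exp(-n^{3/10})$ at $(n,0)$ and to zero elsewhere therefore lies in $\Lambda^0\setminus\Lambda$. So the Hermite functions are an absolute basis here, but the coefficient space is not $\Lambda^0$.

## 8. Proof of Theorem 4

Log-convexity and normalization give $A^\lambda_kA^\lambda_l\le A^\lambda_{k+l}$, and likewise for $B$.

**Sufficiency.** Taking $l=0$ in (1.2) gives [Q] $B^\lambda_k\le CA^\mu_k$. Hence [Q] $A^\lambda_kB^\lambda_l\le CA^\mu_{k+l}$. Together with (1.2), this shows that $F^p=E^p$ topologically. Taking $l=1$ in (1.2) gives (S2). Now apply Proposition 12 and Theorems 1 and 2.

**Necessity.** Suppose the Hermite functions are a basis of $F^p$. Put
$$w^A_\lambda(t)=\sup_k\frac{t^k}{A^\lambda_k},\qquad w^B_\lambda(t)=\sup_k\frac{t^k}{B^\lambda_k},\qquad s_\lambda=w^A_\lambda w^B_\lambda,\qquad r_\lambda=\min\{w^A_\lambda,w^B_\lambda\}.$$

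Let $n\in\mathbb N_0$ and $t=\sqrt{n+1}$. The coefficient of $H_{(n+k+l)e_1}$ in $x_1^k\partial_1^lH_{ne_1}$ has modulus $2^{-(k+l)/2}((n+k+l)!/n!)^{1/2}$. By Hölder's inequality and (H2),
$$\|x_1^k\partial_1^lH_{ne_1}\|_p\ge c\,t^{-1/2}\,2^{-k-l}\big((n+k+l)!/n!\big)^{1/2}.$$
Since $H_0\in F^p$, the case $n=l=0$ gives (G). In general we get
$$\|H_{ne_1}\|'_\mu\ge c\,t^{-1/2}s_{2\mu}(t).\tag{8.1}$$

Put $y=\sqrt{2n}$, $g_1(x)=H_0(x-ye_1)$ and $g_2(x)=e^{iyx_1}H_0(x)$. The generating function of the Hermite polynomials and Stirling's formula give
$$|\xi_{ne_1}(g_1)|=|\xi_{ne_1}(g_2)|=(e^{-n}n^n/n!)^{1/2}\ge c\,t^{-1/2}.\tag{8.2}$$
Since $y^j\le2^jw^A_\lambda(t)A^\lambda_j$, we have
$$\|x^\alpha\partial^\beta g_1\|_p\le\|H_0\|'_\lambda\sum_{j\le\alpha_1}\binom{\alpha_1}jy^jA^\lambda_{|\alpha|-j}B^\lambda_{|\beta|}\le\|H_0\|'_\lambda\,w^A_\lambda(t)\,3^{|\alpha|}A^\lambda_{|\alpha|}B^\lambda_{|\beta|}.$$
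The Leibniz rule gives the corresponding estimate for $g_2$. Thus $g_1,g_2\in F^p$ and
$$\|g_1\|'_{3\lambda}\le\|H_0\|'_\lambda\,w^A_\lambda(t),\qquad\|g_2\|'_{3\lambda}\le\|H_0\|'_\lambda\,w^B_\lambda(t).\tag{8.3}$$
In the Roumieu case we take $\lambda$ large enough that $\|H_0\|'_\lambda<\infty$.

By Lemma 5(b), [Q] $|\xi_\gamma(f)|\,\|H_\gamma\|'_\mu\le C\|f\|'_\lambda$ for $f\in F^p$. Apply this to $g_1$ and $g_2$, and use (8.1)–(8.3). We obtain
$$\text{[Q]}\quad s_\mu(t)\le C\,t\,r_\lambda(t).\tag{8.4}$$
This holds first for $t=\sqrt{n+1}$, and then for all $t\ge1$ by monotonicity and a rescaling of $\mu$.

To remove the factor $t$, apply (8.4) twice, with an intermediate parameter $\kappa$, and use $r_\kappa^2\le s_\kappa$:
$$\text{[Q]}\quad s_\mu(t)^2\le Ct^2r_\kappa(t)^2\le Ct^2s_\kappa(t)\le Ct^3r_\lambda(t).$$
Since $t^3\le A^\mu_3s_\mu(t)$, this gives [Q] $s_\mu(t)\le Cr_\lambda(t)$ for $t\ge1$. The same holds for $0<t\le1$, where $s_\mu$ is bounded and $r_\lambda\ge1$. Therefore
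$$\text{[Q]}\quad\frac{t^{k+l}}{r_\lambda(t)}\le CA^\mu_kB^\mu_l\qquad(t>0).$$
Taking the supremum over $t$ and using (7.2) for the log-convex sequences $A^\lambda$ and $B^\lambda$ gives (1.2). ∎
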